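\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Rabinowitz-Floer Homology for Super-quadratic Dirac Equations Through Sublevel Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract} We give a short proof of Maalaoui's theorem that the Rabinowitz-Floer homology of a super-quadratic, sub-critical Dirac equation is well defined and vanishes. The same argument gives the $S^{1}$- and $\Z_{2}$-equivariant groups. It needs neither gluing nor continuation maps: the functional is affine in the Lagrange multiplier, so its sublevel sets can be described directly. We also make explicit a normalization without which the statements fail.

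\tableofcontents

\section{Introduction}

Let $D$ be the Dirac operator of a closed spin manifold $M$, and consider the equation $Du=\lambda h(x,u)$, where $h$ is the fiber gradient of a super-quadratic potential $H$. The model case is $H=f(x)|u|^{p+1}$ with $f>0$. Solutions arise as critical points of the strongly indefinite functional
$$E(u,\lambda)=\frac12\int_{M}\langle Du,u\rangle-\lambda\int_{M}(H(x,u)-1).$$
Following Cieliebak and Frauenfelder \cite{CF} and Angenent and van der Vorst \cite{AV}, Maalaoui \cite{Ma} attached to $E$ a chain complex that counts gradient trajectories. His main result \cite[Theorems 2.2 and 2.3]{Ma} says that its homology is well defined and zero, and computes two equivariant versions.

The proof in \cite{Ma} obtains $\partial^{2}=0$ by gluing. It then deforms $H$ to a quadratic potential, which takes estimates, gluing and homotopies of homotopies for a non-autonomous flow. Finally it counts the trajectories of the linear problem, after making the spectrum simple and breaking the symmetry. The later constructions of Maalaoui and Martino \cite{MM} for starshaped potentials and of Gong and Lu \cite{GL} for systems also go through continuation.

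Here $H$ is never deformed. In a bounded energy interval the complex is equal to the Morse complex of a finite dimensional truncation. This gives $\partial^{2}=0$ and expresses the homology by sublevel sets. These sets meet each line $\{u\}\times\R$ in an interval, so $\lambda$ can be forgotten. What remains are the sublevel sets of a Rayleigh quotient, and a linear homotopy pushes them into spectral subspaces. The three homologies are then those of a sphere, a real projective space and a complex projective space in the middle degrees. Besides the stable manifold theorem, we quote only two facts of finite dimensional Morse theory. No lemma of \cite{Ma} is assumed.

Several ingredients are known. The estimates of Section 4 are those of \cite{CF,Ma,MM,GL}, made uniform in the truncation. Finite dimensional approximation is classical for strongly indefinite functionals; see \cite{KS,AM1} and especially \cite{IRSSV}, where the same truncation is combined with continuation. In finite dimensions, the Morse homology of a Lagrange multiplier function was identified with the shifted homology of the constraint in \cite{Fr,SX}. Projecting along the multipliers is familiar from the work of Agrachev (see \cite{Ag}), and the filtration by spectral projective spaces appears in \cite{CJS}. Our contribution is the direct computation of Section 7, which replaces the continuation theory.

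The statement in \cite{Ma} needs one precision. Its proof of the Palais-Smale condition divides by $\int_{M}\langle h(x,u),u\rangle$, so this quantity has to stay away from zero near the constraint. That is true in the model case, and conditions of this kind are imposed in \cite{MM,GL}, but it does not follow from the hypotheses of \cite{Ma}. When it holds, we work with $E$ itself. For the remaining potentials we add to $E$ a function of $\lambda$ that vanishes on an arbitrarily long interval, so that the vanishing theorem covers every $H$ allowed in \cite{Ma}. The equivariant theorem also requires $\int_{M}(H(x,0)-1)<0$. Section 8 shows that neither precaution can be dropped.

\section{Preliminaries}

Let $n=\dim M$. The spectrum of $D$ is discrete and unbounded in both directions. We write $|\cdot|_{r}$ for the $L^{r}$ norm and split $\HH=H^{\frac12}(\Sigma M)$ as $\HH^{+}\oplus\HH^{0}\oplus\HH^{-}$ by the sign of the eigenvalues. Harmonic spinors are allowed. We regard $\HH$ as a real Hilbert space with $\|u\|^{2}=\int_{M}\langle|D|u,u\rangle+|u^{0}|_{2}^{2}$, and we set $X=\HH\times\R$.

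Let $\HH_{N}$ be the sum of the eigenspaces with eigenvalue in $[-N,N]$, and $P_{N}$ the orthogonal projection of $X$ onto $X_{N}=\HH_{N}\times\R$. We put $X_{\infty}=X$. The number $d_{N}=\dim_{\R}(\HH_{N}\cap\HH^{-})$ is even, since the eigenspaces are complex. Homology has coefficients in $\Z_{2}$.

The potential $H:\Sigma M\to\R$ is continuous together with its first two fiber derivatives, and $h=\partial_{s}H$. The hypotheses of \cite{Ma} are the following, with $1<p<\frac{n+1}{n-1}$ and positive constants $C,c_{1},c_{2}$:
\begin{itemize}
\item[$(H1)$] $|\partial_{s}h(x,s)|<C(1+|s|^{p-1})$ for large $|s|$;
\item[$(H2)$] $c_{1}|s|^{p+1}-c_{2}<\langle h(x,s),s\rangle-H(x,s)$.
\end{itemize}
Put $q=p+1$ and write $E(u,\lambda)=Q(u)-\lambda G(u)$, where
$$Q(u)=\tfrac12\big(\|u^{+}\|^{2}-\|u^{-}\|^{2}\big),\qquad G(u)=\int_{M}(H(x,u)-1).$$
By $(H1)$, $G$ is $C^{2}$ on $L^{q}$ and $dG$ is bounded on bounded sets. For some $\sigma<\frac12$ we have $\HH\subset H^{\sigma}\subset L^{q}$. Hence $\HH\subset L^{q}$ is compact, and $\nabla G:\HH\to\HH$ is a compact map, that is, it sends bounded sets to relatively compact ones. Hypothesis $(H2)$ bounds $\frac{d}{dt}(H(x,ts)/t)$ from below. Integrating this bound from $t=1$, with $|s|=1$, gives
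\begin{equation}\label{coer}
G(u)\geq c|u|_{q}^{q}-C\qquad(c>0).
\end{equation}

\begin{definition}
A number $\ell$ is a contact level if $G(0)<\ell$ and there is $\kappa>0$ such that $dG(u)u\geq\kappa$ whenever $|G(u)-\ell|\leq\kappa$. We then set
$$E_{\ell}=Q-\lambda(G-\ell),\qquad C_{\ell}=\sup_{|G-\ell|\leq\kappa}\|\nabla G\|,\qquad\delta=\frac{\kappa}{8+4C_{\ell}}.$$
\end{definition}

The constant $C_{\ell}$ is finite by (\ref{coer}). By $(H2)$ we have $dG(u)u\geq G(u)-(c_{2}-1)\vol(M)$, so \emph{every $\ell>(c_{2}-1)\vol(M)$ is a contact level}. In particular $0$ is one if $c_{2}<1$, as in the model case.

We treat the three homologies together. Let $\Gamma$ be $\{1\}$, $\Z_{2}$ or $S^{1}$, acting on $u$ by scalar multiplication, and let $H$ be $\Gamma$-invariant. The following class contains all the perturbations that we need.

\begin{definition}
A functional $F=E_{\ell}+K$ is admissible if $\ell$ is a contact level and $K$ is a bounded invariant $C^{2}$ function on $X$ whose gradient is bounded, compact, and satisfies
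$$\limsup_{|\lambda|\to\infty}\ \sup_{u}\|\nabla K(u,\lambda)\|<\delta.$$
If $\Gamma\neq\{1\}$, we also require $\inf_{\lambda}\partial_{\lambda}F(0,\lambda)>0$.
\end{definition}

By a \emph{small perturbation} we mean the addition of an invariant function with compact gradient and small norm in $C^{2}(X)$. Small perturbations preserve admissibility.

If $0$ is a contact level, then $E$ is admissible and we put $\hat E=E$. Otherwise we choose a contact level $\ell>0$ and any $\Lambda>0$, and put
$$\hat E=E+\beta(\lambda),$$
where $\beta$ is smooth and non-decreasing, $\beta=0$ on $[-\Lambda,\Lambda]$, and $\beta'=\ell$ for large $|\lambda|$. Since $\beta-\ell\lambda$ is constant near each end of $\R$, the functional $\hat E$ is admissible, provided that $G(0)<0$ when $\Gamma\neq\{1\}$. It equals $E$ for $|\lambda|\leq\Lambda$, and all its critical points solve $Du=\lambda h(x,u)$.

We can now state the results. The chain complex is recalled in the next section.

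\begin{theorem}\label{main}
For every $H$ satisfying $(H1)$ and $(H2)$ the Rabinowitz-Floer homology $H_{*}(H)$ is well defined. That is:
\begin{itemize}
\item[(i)] $\hat E$ has arbitrarily small perturbations that are Morse-Smale;
\item[(ii)] for every admissible Morse-Smale $F$, the counts defining $\partial$ are finite and $\partial^{2}=0$;
\item[(iii)] the resulting homology does not depend on $F$.
\end{itemize}
Moreover, $H_{*}(H)=0$.
\end{theorem}

\begin{theorem}\label{equiv}
Suppose in addition that $H$ is $S^{1}$-invariant, respectively even, and that $G(0)<0$. Then (i)--(iii) hold equivariantly, and for every $k\in\Z$
$$H_{k}^{S^{1}}(H)=\begin{cases}\Z_{2}&k\text{ even},\\0&k\text{ odd},\end{cases}\qquad\text{respectively}\qquad H_{k}^{\Z_{2}}(H)=\Z_{2}.$$
\end{theorem}

\section{Relative index and the chain complex}

Let $F$ be admissible. A \emph{trajectory} is a solution $z:\R\to X$ of $z'=-\nabla F(z)$. If $\Gamma=\{1\}$, put $\XX=X$. Otherwise the line $\{u=0\}$ is invariant under the flow, and $\lambda'$ is bounded above on it by a negative constant, so no bounded trajectory meets it. In that case we work on the Hilbert manifold $\XX=(X\setminus\{u=0\})/\Gamma$ with the quotient metric. We define $\XX_{N}$ from $X_{N}$ in the same way.

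The gradient of $F-Q$ is a compact map, so its Hessian is a compact operator. Therefore, if $V$ is the negative eigenspace of $\nabla^{2}F$ at a critical point $x$ and $W=\HH^{-}\times\R$, the projections onto $V$ and $W$ differ by a compact operator. The relative index is
$$i_{rel}(x)=\dim(V\cap W^{\perp})-\dim(V^{\perp}\cap W).$$
It is the Fredholm index of the projection $V\to W$, and so it is locally constant in $V$.

We call $F$ \emph{Morse-Smale on $[a,b]$} if $a,b$ are regular values, the critical points with values in $[a,b]$ are non-degenerate in $\XX$, and the following holds for any two of them, $x\neq y$, with $i_{rel}(x)-i_{rel}(y)\leq1$: the manifolds $W^{u}(x)$ and $W^{s}(y)$ meet transversally, in dimension $i_{rel}(x)-i_{rel}(y)$. In particular, every trajectory between distinct critical points lowers the index. (The dimension is in fact forced by transversality \cite{AM1}.) We call $F$ \emph{Morse-Smale} if this holds on intervals exhausting $\R$.

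Let $C_{k}^{[a,b]}(F)$ be the $\Z_{2}$-vector space spanned by the critical points in $\XX$ of index $k$ with values in $[a,b]$. Let $\mathcal{M}(x,y)$ be the set of trajectories in $\XX$ from $x$ to $y$, modulo time shift, and put
$$\partial x=\sum_{i_{rel}(y)=k-1}\#\mathcal{M}(x,y)\,y.$$
These are the complexes of \cite{Ma}. For $\Gamma=S^{1}$ the count is phrased there in terms of a marked point on each critical circle. It is the usual Morse-Bott description \cite{AB} of the count in the quotient, since a circle of trajectories contains exactly one that ends at the marked point.

Denote the homology by $H_{k}^{[a,b]}(F)$. For regular values $a'\leq a<b\leq b'$, discarding the generators below $a$ induces a map
\begin{equation}\label{trans}
H_{k}^{[a',b]}(F)\longrightarrow H_{k}^{[a,b']}(F).
\end{equation}
The passage to the whole energy range is left implicit in \cite{Ma}. We use the standard convention \cite{CF2},
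$$H_{k}(F)=\varinjlim_{b\to+\infty}\ \varprojlim_{a\to-\infty}H_{k}^{[a,b]}(F).$$

Here are the two classical facts that we need. In both, $f$ is a $C^{2}$ function on a \emph{finite dimensional} Riemannian manifold, and the grading is the ordinary Morse index.
\begin{itemize}
\item[(M1)] (Morse homology theorem; see \cite{AM2}.) Suppose that $f$ is Morse-Smale and satisfies the Palais-Smale condition on $[a,b]$, and that its gradient lines can be continued as long as $a\leq f\leq b$. Then $\partial^{2}=0$, and the homology of $C_{*}^{[a,b]}(f)$ is $H_{*}(\{f<b\},\{f<a\})$. Under these isomorphisms the maps (\ref{trans}) are induced by inclusions.
\item[(M2)] (Kupka-Smale theorem for gradients \cite{Sm,PS}.) Given a compact set $L$, there are arbitrarily $C^{2}$-small perturbations of $f$, supported in a given neighborhood of $L$, for which all critical points in $L$ are non-degenerate and the stable and unstable manifolds are transverse along all trajectories contained in $L$.
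\end{itemize}

\section{Compactness}

Throughout this section $F=E_{\ell}+K$ is admissible.

\begin{lemma}\label{bound}
For each $c>0$, the set of $z\in X_{N}$ with $|F(z)|\leq c$ and $\|P_{N}\nabla F(z)\|\leq\delta$ is bounded, uniformly in $N\leq\infty$.
\end{lemma}

\begin{proof}
We have $\nabla E_{\ell}(u,\lambda)=(u^{+}-u^{-}-\lambda\nabla G(u),\ \ell-G(u))$. On the set in question, $E_{\ell}$ and $P_{N}\nabla E_{\ell}$ are bounded. The second component and (\ref{coer}) bound $|u|_{q}$, hence also $\|u^{0}\|$ and $\|\nabla G(u)\|$. The first component then gives
$$\|u\|\leq C+|\lambda|\,\|\nabla G(u)\|,$$
so it suffices to bound $\lambda$. If $|\lambda|$ is large, then $\|P_{N}\nabla E_{\ell}(z)\|\leq2\delta$, and in particular $|G(u)-\ell|\leq2\delta\leq\kappa$. From the identity
$$\lambda\big(dG(u)u-2(G(u)-\ell)\big)=2E_{\ell}(z)-dE_{\ell}(z)(u,0)$$
we get $(\kappa-4\delta)|\lambda|\leq C+2\delta C_{\ell}|\lambda|$. By the choice of $\delta$, this says $\kappa|\lambda|\leq2C$.
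\end{proof}

Define the truncation of $F$ by
$$T_{N}F(z)=F(P_{N}z)+Q(z-P_{N}z).$$
Its flow is the product of the flow of $F|_{X_{N}}$ and a linear hyperbolic flow on $X_{N}^{\perp}$. We consider sequences $F_{j}$ of two kinds:
\begin{itemize}
\item[(A)] small perturbations of $F$ with $\|F_{j}-F\|_{C^{2}}\to0$;
\item[(B)] the truncations $F_{j}=T_{j}F$.
\end{itemize}
Write $F=Q+\Phi$ and $F_{j}=Q+\Phi_{j}$, so that $\Phi_{j}=\Phi\circ P_{j}$ in case (B). In both cases $\bigcup_{j}\nabla\Phi_{j}(B)$ is relatively compact for every ball $B$, and
\begin{equation}\label{conv}
z_{j}\to z\quad\Longrightarrow\quad(F_{j},\nabla F_{j},\nabla^{2}F_{j})(z_{j})\to(F,\nabla F,\nabla^{2}F)(z)\ \text{ in norm}.
\end{equation}
In case (B) this holds because $P_{j}\to Id$ uniformly on compact sets, and both the map $\nabla\Phi$ and the operator $\nabla^{2}\Phi(z)$ are compact.

Fix $a<b$, and let $I(F)$ be the union of the trajectories along which $a\leq F\leq b$.

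\begin{lemma}\label{compact}
In both cases, every sequence $z_{j}\in I(F_{j})$ has a subsequence converging to a point of $I(F)$. In particular $I(F)$ is compact.
\end{lemma}

\begin{proof}
Along a trajectory of $T_{N}F$ both summands are non-increasing. If their sum is bounded, so is $Q(z-P_{N}z)$, and this forces $z=P_{N}z$. Thus $I(T_{N}F)\subset X_{N}$.

In both cases, then, Lemma \ref{bound} gives a ball $B$ such that $\|\nabla F_{j}\|\geq\delta/2$ on $I(F_{j})\setminus B$ for large $j$. A trajectory in $I(F_{j})$ satisfies $\int\|z'\|^{2}dt\leq b-a$. So it meets $B$, and its length outside $B$ is at most $2(b-a)/\delta$. Hence these trajectories are uniformly bounded. By variation of constants they satisfy
$$u^{\pm}(t)=\mp\int_{0}^{\infty}e^{-s}\,\big(\nabla_{u}\Phi_{j}(z(t\mp s))\big)^{\pm}\,ds.$$
Therefore $u^{\pm}(t)$ lies in the closed convex hull of a fixed compact set, which is compact. The components $u^{0}$ and $\lambda$ are bounded and finite dimensional. By the Arzel\`a-Ascoli theorem, a subsequence of the trajectories through $z_{j}$ converges locally uniformly, and by (\ref{conv}) the limit is a trajectory in $I(F)$.
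\end{proof}

\section{Stability}

The only stability that we need is the persistence of transverse intersections.

\begin{lemma}\label{stab}
Let $F$ be admissible and Morse-Smale on $[a,b]$. Then $C_{*}^{[a,b]}(F)$ is finite dimensional and the counts defining $\partial$ are finite. If $F_{j}$ is of kind (A) or (B), then for large $j$ it is Morse-Smale on $[a,b]$, and there is a bijection of critical points that preserves the indices and these counts.
\end{lemma}

\begin{proof}
We work in $\XX$. By Lemma \ref{compact}, $F$ has finitely many critical points with values in $[a,b]$. By (\ref{conv}) and the implicit function theorem, near each such point $x$ there is exactly one critical point $x_{j}$ of $F_{j}$, and it is non-degenerate. The negative spectral projections converge in norm, so $i_{rel}(x_{j})=i_{rel}(x)$. By Lemma \ref{compact}, for large $j$ there are no other critical points of $F_{j}$ with values in $[a,b]$.

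Let $x\neq y$ and $i_{rel}(x)-i_{rel}(y)\leq1$. By Lemma \ref{compact}, just as on a compact manifold, any sequence of trajectories of $F_{j}$ from $x_{j}$ to $y_{j}$ has a subsequence converging to a broken trajectory of $F$ from $x$ to $y$. Each piece lowers the index. So such a sequence exists only if $i_{rel}(x)-i_{rel}(y)=1$, and its limit is unbroken.

Conversely, let $\gamma\in\mathcal{M}(x,y)$ with index difference one. Transport the local unstable manifold of $x$ and the local stable manifold of $y$ by the flow, for a finite time, up to a small hypersurface transverse to $\gamma$. Inside this hypersurface they meet transversally at a single point. Local invariant manifolds and finite time flows are given by the implicit function theorem, so by (\ref{conv}) they and their tangent spaces depend continuously on $j\in\mathbb{N}\cup\{\infty\}$. Hence, for large $j$, exactly one trajectory from $x_{j}$ to $y_{j}$ lies near $\gamma$, and it is transverse.

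For the constant sequence $F_{j}=F$, the last two paragraphs show that $\mathcal{M}(x,y)$ is compact and discrete, hence finite. For a general sequence they give a bijection between $\mathcal{M}(x,y)$ and $\mathcal{M}(x_{j},y_{j})$.
\end{proof}

From now on $F^{c}$ denotes the sublevel set $\{z\in\XX_{N}:F(z)<c\}$, with $N$ understood.

\begin{proposition}\label{reduce}
Let $F$ be admissible and Morse-Smale. Then $\partial^{2}=0$. Given finitely many regular values, for all large $N$ and all $a<b$ among them we have
$$H_{k}^{[a,b]}(F)\cong H_{k+d_{N}+1}(F^{b},F^{a}),$$
and the maps (\ref{trans}) are induced by inclusions.
\end{proposition}

\begin{proof}
By Lemma \ref{stab} we may replace $F$ by $T_{N}F$. The unstable and stable manifolds of $T_{N}F$ are those of $F|_{X_{N}}$ multiplied by $\HH^{-}\cap\HH_{N}^{\perp}$ and by $\HH^{+}\cap\HH_{N}^{\perp}$, respectively. So $F|_{\XX_{N}}$ is Morse-Smale on $[a,b]$ and has the same complex, with Morse index $i_{rel}+d_{N}+1$.

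It remains to check the hypotheses of (M1). The Palais-Smale condition follows from Lemma \ref{bound}, since no critical point was removed in forming $\XX_{N}$. A gradient line with values in $[a,b]$ has length at most $\sqrt{t(b-a)}$ in time $t$, and it cannot reach the invariant line $\{u=0\}$ when $\Gamma\neq\{1\}$. So it can be continued.
\end{proof}

This proves part (ii) of both theorems.

\section{Transversality}

Part (i) also reduces to finite dimensions.

\begin{lemma}\label{generic}
The functional $\hat E$ has arbitrarily small perturbations that are Morse-Smale.
\end{lemma}

\begin{proof}
Let $X^{\sigma}=H^{\sigma}\times\R$, normed by means of $(1+|D|)^{\sigma}$. Call $F$ \emph{mild} if $\Phi=F-Q$ extends to a $C^{2}$ function on $X^{\sigma}$ for some $\sigma<\frac12$. This implies that $\nabla\Phi$ is compact, and $\hat E$ is mild. We claim that, for each $j$, a mild admissible $F$ has arbitrarily small mild perturbations that are Morse-Smale on an interval containing $[-j,j]$.

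Let $I(\cdot)$ refer to $[-j-1,j+1]$, and let $B\subset X$ be an open ball containing $I(F)$. Fix $\sigma<\tau<\frac12$ and a smooth compactly supported function $\chi$ of $\|z\|_{X^{\tau}}^{2}$ that equals $1$ on $B$. Put
$$F'=F+\chi\cdot(\Phi\circ P_{N}-\Phi).$$
A closed ball about $0$ in $X^{\tau}$ is $P_{N}$-invariant and compact in $X^{\sigma}$, so $\Phi$, $d\Phi$ and $d^{2}\Phi$ are bounded and uniformly continuous on it. Also $\|Id-P_{N}\|_{X^{\tau}\to X^{\sigma}}\to0$. Hence $\|F'-F\|_{C^{2}}\to0$ as $N\to\infty$. Fix $N$ large. Then $F'=T_{N}F$ on $B$, and $I(F')\subset B$ by Lemma \ref{compact}. The flow in $B$ is a product, so $I(F')$ defines a compact subset of $\XX_{N}$. Let $L$ be a compact neighborhood of it in $\XX_{N}$.

Apply (M2) to $F|_{\XX_{N}}$ and $L$, lift the perturbation to a function $\varphi$ on $X_{N}$, and put $F''=F'+\varphi\circ P_{N}$. For small $\varphi$, Lemma \ref{compact} places $I(F'')$ close to $I(F')$. It therefore lies in $B$, hence in $X_{N}$, hence over $L$. By the product structure, all critical points in $I(F'')$ are non-degenerate, and all trajectories in it are transverse intersections of the right dimension. There are finitely many critical values in $[-j-1,j+1]$, so the claim follows.

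Apply the claim for $j=1,2,\dots$, starting from $\hat E$. By Lemma \ref{stab}, the property gained at step $j$ survives all perturbations smaller than some $\varepsilon_{j}>0$. Choose the perturbations so that the sum of their norms is as small as desired, and the sum of those after step $j$ is less than $\varepsilon_{j}$. The limit is Morse-Smale.
\end{proof}

\section{Computation of the homologies}

Fix a contact level $\ell$ and let $S=\{G=\ell\}$. We have $G(0)<\ell$, $G\to+\infty$ along rays, and $dG(u)u>0$ on $S$. So each ray from the origin meets $S$ exactly once, and transversally. For $u\neq0$ define $\rho(u)>0$ by $u/\rho(u)\in S$. The function $\rho$ is continuous and $\Gamma$-invariant. By (\ref{coer}) and the continuity of $G$ at $0\in L^{q}$,
\begin{equation}\label{gauge}
C^{-1}|u|_{q}\leq\rho(u)\leq C|u|_{q}.
\end{equation}
We introduce the Rayleigh quotient and its sublevel cones,
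$$R(u)=\frac{Q(u)}{\rho(u)^{2}},\qquad A^{c}=\{u\neq0:R(u)<c\}.$$
For an invariant set $A\subset\HH$ we write $[A]=((A\cap\HH_{N})\setminus\{0\})/\Gamma$.

\subsection{Removing the multiplier}

\begin{lemma}\label{mult}
For all $N$, $m$ and $a<b$ there is an isomorphism
$$H_{m+1}(E_{\ell}^{b},E_{\ell}^{a})\cong H_{m}([A^{b}],[A^{a}])$$
that commutes with the maps induced by inclusions.
\end{lemma}

\begin{proof}
All sets are taken in $\HH_{N}$. If $\Gamma\neq\{1\}$, we also remove the origin and divide by $\Gamma$. For fixed $u$, the set of $\lambda$ with $Q(u)-\lambda(G(u)-\ell)<c$ is a half-line if $u\notin S$. If $u\in S$, it is $\R$ when $Q(u)<c$ and empty otherwise. So forgetting $\lambda$ maps the open set $E_{\ell}^{c}$ onto
$$U^{c}=(\HH_{N}\setminus S)\cup A^{c},$$
with convex fibers. A partition of unity gives a section, and $E_{\ell}^{c}$ retracts onto it linearly along the fibers. Thus the projection is a homotopy equivalence.

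Since $U^{b}$ is the union of the open sets $A^{b}$ and $U^{a}$, excision gives $H_{*}(U^{b},U^{a})\cong H_{*}(A^{b},A^{b}\cap U^{a})$. In the coordinates $(u/\rho(u),\log\rho(u))$, the last pair is the product
$$(S\cap A^{b},S\cap A^{a})\times(\R,\R\setminus\{0\}).$$
The K\"unneth formula and the homotopy equivalences $S\cap A^{c}\simeq A^{c}$ finish the proof.
\end{proof}

\subsection{A linear homotopy}

Let $Y_{\mu}\subset\HH$ be the closed span of the eigenspinors with eigenvalue at most $\mu$, and let $Z_{\mu}=Y_{\mu}^{\perp}$. On $Y_{\mu}$ we have $Q(v)\leq-\frac12\|v\|^{2}+C_{\mu}|v|_{2}^{2}$. Since $\HH\subset L^{q}$ is compact, we also have $|v|_{q}^{2}\leq\varepsilon\|v\|^{2}+C_{\varepsilon}|v|_{2}^{2}$ for every $\varepsilon>0$. Hence, for every $B\geq0$,
\begin{equation}\label{ehr}
Q(v)+2B|v|_{q}^{2}\leq C(\mu,B)\,|v|_{2}^{2}\qquad(v\in Y_{\mu}).
\end{equation}
In particular $\sup_{Y_{\mu}}R<\infty$. Moreover $\sup_{Y_{\mu}}R\to-\infty$ as $\mu\to-\infty$, because $\sup_{Y_{\mu}}|v|_{q}/\|v\|\to0$ by the same compactness. Symmetrically, $\inf_{Z_{\mu}}R$ is finite and tends to $+\infty$ with $\mu$.

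\begin{lemma}\label{lin}
Fix $\mu$. Write $u=v+w$ with $v\in Y_{\mu}$, $w\in Z_{\mu}$, and put $u_{t}=v+tw$ for $t\in[0,1]$.
\begin{itemize}
\item[(a)] If $A^{b}\cap Z_{\mu}=\emptyset$, then for all large $b'$ the homotopy $u_{t}$ moves $A^{b}$ into $Y_{\mu}\setminus\{0\}$ within $A^{b'}$.
\item[(b)] If $Y_{\mu}\setminus\{0\}\subset A^{a}$, then for all sufficiently negative $a'$ it moves $A^{a'}$ into $Y_{\mu}\setminus\{0\}$ within $A^{a}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $Q(u)\leq B|u|_{q}^{2}$ with $B\geq0$. We have
$$Q(u_{t})=t^{2}Q(u)+(1-t^{2})Q(v),\qquad tu=u_{t}-(1-t)v.$$
Using $(1-t)^{2}\leq1-t^{2}$, then (\ref{ehr}), and then $|v|_{2}\leq|u_{t}|_{2}\leq C|u_{t}|_{q}$, we obtain
$$Q(u_{t})\leq2B|u_{t}|_{q}^{2}+(1-t^{2})\big(Q(v)+2B|v|_{q}^{2}\big)\leq B'|u_{t}|_{q}^{2},$$
where $B'$ depends only on $\mu$ and $B$. By (\ref{gauge}), an upper bound for $R(v+w)$ thus gives a uniform upper bound for $R(v+tw)$. In case (a) we have $v\neq0$, and the claim follows.

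Exchanging $D$ with $-D$ and $Y_{\mu}$ with $Z_{\mu}$, a lower bound for $R(v+w)$ gives a uniform lower bound for $R(tv+w)$. Apply this with $tw$ in place of $w$. If $t>0$ and $R(u_{t})\geq a$, we get $R(u)=R(tv+tw)\geq-C(\mu,a)$. So for $a'\leq-C(\mu,a)$ and $u\in A^{a'}$ we have $u_{t}\in A^{a}$ for all $t>0$. If also $a'\leq\inf_{Z_{\mu}}R$, then $v\neq0$, and $u_{0}=v\in A^{a}$ by hypothesis.
\end{proof}

The homotopy commutes with $\Gamma$ and preserves every $\HH_{N}$. So the lemma applies to the sets $[A^{c}]$, with $a'$ and $b'$ independent of $N$.

\subsection{Proof of the main theorems}

Fix $k\in\Z$ and put $m=k+d_{N}$. Let $r=1$ if $\Gamma=\Z_{2}$, or if $\Gamma=S^{1}$ and $k$ is even. Let $r=0$ otherwise. We write $a'\ll a\ll0\ll b\ll b'$ to mean that $-a$ and $b$ exceed a constant depending on $k$, that $a'$ lies below a bound depending on $a$, and that $b'$ lies above a bound depending on $b$.

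\begin{proposition}\label{rank}
For $a'\ll a\ll0\ll b\ll b'$ and all large $N$, the map
$$\iota:H_{m}([A^{b}],[A^{a'}])\longrightarrow H_{m}([A^{b'}],[A^{a}])$$
has rank $r$.
\end{proposition}

\begin{proof}
The integer $\dim(Y_{\mu}\cap\HH_{N})-m$ does not depend on $N>|\mu|$, and it tends to $\pm\infty$ as $\mu\to\pm\infty$. Choose $\nu_{0}<\mu_{0}$ so that it is at most $-1$ at $\nu_{0}$ and at least $2$ at $\mu_{0}$. Up to homotopy, $[Y_{\mu}]$ is the sphere, the real projective space or the complex projective space of $Y_{\mu}\cap\HH_{N}$. Since $m\equiv k$ mod $2$, for large $N$ we have:
\begin{itemize}
\item if $\nu\leq\nu_{0}$, then $H_{m-1}([Y_{\nu}])=H_{m}([Y_{\nu}])=0$;
\item if $\mu\geq\mu_{0}$, then $H_{m}([Y_{\mu}])\to H_{m}([\HH])$ is an isomorphism of spaces of dimension $r$.
\end{itemize}
Let $a<\min(0,\inf_{Z_{\nu_{0}}}R)$ and $b>\max(0,\sup_{Y_{\mu_{0}}}R)$.

\emph{The rank is at most $r$.} Choose $\nu\leq\nu_{0}$ with $Y_{\nu}\setminus\{0\}\subset A^{a}$, and $\mu\geq\mu_{0}$ with $A^{b}\cap Z_{\mu}=\emptyset$. Take $a'$ from Lemma \ref{lin}(b) for $\nu$, and $b'>\sup_{Y_{\mu}}R$ from Lemma \ref{lin}(a) for $\mu$. Let $\xi\in H_{m}([A^{b}],[A^{a'}])$. Its boundary vanishes in $H_{m-1}([A^{a}])$, because it comes from $H_{m-1}([Y_{\nu}])=0$. So the image of $\xi$ in $H_{m}([A^{b}],[A^{a}])$ comes from $H_{m}([A^{b}])$. Hence $\iota\xi$ comes from $H_{m}([Y_{\mu}])$, which has dimension $r$.

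\emph{The rank is at least $r$.} The map
$$H_{m}([Y_{\mu_{0}}])\longrightarrow H_{m}([\HH],[\HH\setminus Z_{\nu_{0}}])$$
factors through $\iota$, by the choice of $a$ and $b$. It is injective, because $[\HH\setminus Z_{\nu_{0}}]\simeq[Y_{\nu_{0}}]$ has no homology in degree $m$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{equiv}]
Parts (i) and (ii) are Lemma \ref{generic} and Proposition \ref{reduce}. It remains to show that $\dim H_{k}(F)=r$ for every admissible Morse-Smale $F=E_{\ell}+K$, since this also proves (iii).

Let $c=\sup|K|$. For $a'\ll a\ll0\ll b\ll b'$ we have
\begin{align*}
(E_{\ell}^{b-c},E_{\ell}^{a'-c})&\subset(F^{b},F^{a'})\subset(E_{\ell}^{b+c},E_{\ell}^{a'+c})\\
&\subset(E_{\ell}^{b'-c},E_{\ell}^{a-c})\subset(F^{b'},F^{a})\subset(E_{\ell}^{b'+c},E_{\ell}^{a+c}).
\end{align*}
By Lemma \ref{mult} and Proposition \ref{rank}, for large $N$ both the middle inclusion and the composite of all five have rank $r$ on $H_{m+1}$. So the inclusion $(F^{b},F^{a'})\subset(F^{b'},F^{a})$ has rank $r$ too. By Proposition \ref{reduce}, the map (\ref{trans}) has rank $r$ for all regular values $a'\ll a\ll0\ll b\ll b'$. This statement no longer involves $N$.

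Put $L^{b}=\varprojlim_{a}H_{k}^{[a,b]}(F)$. The terms are finite dimensional, so the image of $L^{b}$ in $H_{k}^{[a,b]}(F)$ equals that of $H_{k}^{[a',b]}(F)$ for all sufficiently negative $a'$. Thus $L^{b}\to H_{k}^{[a,b']}(F)$ has rank $r$ for $a\ll0\ll b\ll b'$. The kernels of these maps are monotone in $a$ and in $b'$ and have codimension $r$, so they coincide. Hence the image of $L^{b}$ in $H_{k}(F)$ has dimension $r$ for every large $b$. These images increase with $b$ and exhaust $H_{k}(F)$, so $\dim H_{k}(F)=r$.
\end{proof}

\section{Some remarks on the hypotheses}

The two potentials below are $S^{1}$-invariant and satisfy $(H1)$ and $(H2)$. We take $D$ invertible, as in \cite{Ma}.

\medskip
\noindent\textbf{The term $\beta$ cannot always be omitted.} Let $H=1+|s|^{q}$, so that $G(u)=|u|_{q}^{q}$. Every point $(0,\lambda)$ is critical for $E$ and has energy zero. So the Palais-Smale condition fails, contrary to \cite[Lemma 4.1]{Ma}.

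Small perturbations of $E$ do not have a common homology either. Consider $E+\psi(\lambda)$ with $\psi=\pm\varepsilon e^{-\lambda^{2}}$. At a critical point we have $G(u)=\psi'(\lambda)$ and $|u|_{q}\leq C\|u\|\leq C'|\lambda|\,|u|_{q}^{q-1}$. If $u\neq0$, it follows that $|\lambda|^{q/(q-2)}\psi'(\lambda)$ exceeds a positive constant independent of $\varepsilon$, which is impossible for small $\varepsilon$. So $(0,0)$ is the only critical point. It is non-degenerate, with relative index $0$ or $-1$ according to the sign of $\psi$. The two homologies are non-zero and different.

For this reason, when $0$ is not a contact level, our theorems concern $\hat E$ and make no claim about the unmodified functional $E$.

\medskip
\noindent\textbf{The condition $G(0)<0$ cannot be omitted from Theorem \ref{equiv}.} Let $H=2+|s|^{q}$. Then $\partial_{\lambda}E\leq-\vol(M)$, so neither $E$ nor any small perturbation of it has a critical point. Both equivariant complexes are zero, and the conclusion of \cite[Theorem 2.3]{Ma} fails. The condition holds whenever $H(x,0)=0$, and whenever $0$ is a contact level.

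\end{document}
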